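\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bi}{\operatorname{bi}}

\title{A counterexample to Thomassen's connectivity partition conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Thomassen conjectured in the 1980s that every $(s+t+1)$-connected graph can be partitioned into an $s$-connected graph and a $t$-connected graph. The analogue for minimum degree is Stiebitz's theorem on nearly friendly partitions. We disprove the conjecture and show that no additive constant repairs it: for all large $k$, there is a graph of connectivity $2k+\Omega(\sqrt{k})$ that does not contain two vertex-disjoint $k$-connected subgraphs. The construction uses vertex cuts to simulate a directed graph, and then exploits the fact that a suitable random tournament is far from having a friendly bisection.
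\end{abstract}

\maketitle

\section{Introduction}

A partition of the vertex set of a graph into two parts is \emph{friendly} if no vertex has more neighbours outside its part than inside it. The study of such partitions grew out of a pair of problems about splitting a graph while preserving its degrees or its connectivity. Let $g(s,t)$ be the least integer such that every graph of minimum degree at least $g(s,t)$ has a vertex partition $S\cup T$ in which $S$ and $T$ induce graphs of minimum degree at least $s$ and $t$ respectively. Define $f(s,t)$ in the same way, with vertex connectivity in place of minimum degree throughout. Thomassen~\cite{T83} proved that both functions are finite. The complete graph on $s+t+1$ vertices shows that both are at least $s+t+1$, and Thomassen conjectured that equality holds in both cases; see~\cite{T83,T88}.

The conjecture for $g$ was proved by Stiebitz~\cite{S96}, whose theorem supplies nearly friendly partitions of arbitrary graphs. A large literature has followed, on regular graphs~\cite{BL16}, on bisections~\cite{MW26}, and on random graphs~\cite{ACKK}. In particular, Ferber, Kwan, Narayanan, Sah and Sawhney~\cite{FKNSS} proved F\"uredi's conjecture that almost every graph has a bisection that is friendly at almost every vertex, and Minzer, Sah and Sawhney~\cite{MSS} removed the exceptional vertices.

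The conjecture for $f$ has remained open; see~\cite[Conjecture~1.2]{ZYG} for a recent statement. It holds for $s=2$ by Thomassen's theorem on non-separating cycles~\cite{T81}. Hajnal~\cite{H83} bounded $f(s,t)$ by roughly $4(s+t)$ using a theorem of Mader~\cite{M72}, and related partition theorems for connectivity appear in~\cite{KO03,ZYG}. To our knowledge, no lower bound better than $s+t+1$ was known for any $s$ and $t$. We show that the conjecture is false, by an unbounded margin.

\begin{theorem}\label{thm:main}
For every $\rho\ge1$, there is a $c>0$ such that the following holds for all sufficiently large integers $s$ and $t$ with $s\le t\le\rho s$. There is a graph of connectivity at least $s+t+c\sqrt{s}$ in which every $s$-connected subgraph shares a vertex with every $t$-connected subgraph. In particular,
\[
f(s,t)>s+t+c\sqrt{s}.
\]
\end{theorem}

Theorem~\ref{thm:main} does not decide whether $f(k,k)=(2+o(1))k$, and it says nothing about the case where $s\ge3$ is fixed and $t$ is large.

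\subsection*{One-way influence}
It is convenient to work in the complement. Deleting some vertices disconnects a graph precisely when the remaining vertices span a complete bipartite graph, or \emph{biclique}, in its complement. Thomassen's conjecture therefore leads to the following question: if $H$ has no biclique on more than $b$ vertices and $p+q=b+1$, can $V(H)$ be split into a part with no biclique on more than $p$ vertices and a part with no biclique on more than $q$ vertices? A similar passage to the complement was used for friendly partitions by Ban and Linial~\cite{BL16}.

If the only bicliques we count are stars, then the answer is yes, by a theorem of Lov\'asz~\cite{L66}. One moves offending vertices across the partition, and this terminates because a suitably weighted count of edges keeps improving. The arguments of~\cite{S96} and~\cite{FKNSS} rely on potential functions of the same kind. Such a function exists because adjacency is symmetric: a vertex affects each of its neighbours exactly as much as that neighbour affects it.

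Larger bicliques can break this symmetry. Suppose that two sides of a biclique can be enlarged by either end of each of many non-edges, and that all the resulting bicliques have the maximum order $b$. If both parts of the partition meet both sides, then almost all of these non-edges must have their two ends in the same part. This lets us copy the partition of a set $U$ onto a second set, and from there onto a third set $U''$. The vertices of $U''$ have small degree, so we may join them back to $U$ without imposing any new tight constraint on them. The new edges do constrain $U$. Since $U''$ is a copy of $U$, the effect is that the vertices of $U$ must respond to one another along an arbitrary regular \emph{directed} graph.

It then remains to find a directed graph with no approximate equilibrium, and to prevent $U$ from lying almost entirely in one part. For the first task we use random regular tournaments, and for the second we use a divisibility obstruction.

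Two earlier observations lie behind this plan. The fact that a matching across a vertex cut is badly damaged when vertices are sampled independently is familiar from the work of Censor-Hillel, Ghaffari, Giakkoupis, Haeupler and Kuhn~\cite{CGGHK}. Square-root losses in partitions of tournaments under out-degree constraints were found by Alon, Bang-Jensen and Bessy~\cite{ABB}. We prove the statement about tournaments that we need from scratch.

\subsection*{Notation}
All graphs are finite and simple, and $[a]=\{1,\dots,a\}$. A graph is \emph{$k$-connected} if it has more than $k$ vertices and stays connected after the deletion of any set of fewer than $k$ vertices. A set $A$ is \emph{complete} to a disjoint set $B$ if all edges between them are present. A \emph{biclique} is a union $A\cup B$ of two disjoint nonempty sets, its \emph{sides}, that are complete to each other; edges inside the sides are allowed. We write $\bi(H)$ for the largest number of vertices in a biclique of $H$, with $\bi(H)=0$ if $H$ has no edges.

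In a digraph, $\deg^+_X(i)$ is the number of out-neighbours of $i$ in the set $X$. A digraph is \emph{$d$-regular} if all its in-degrees and out-degrees equal $d$.

\subsection*{Organisation}
Section~\ref{sec:overview} gives the construction, states the key lemmas, and derives Theorem~\ref{thm:main} from them. In Section~\ref{sec:connectivity}, we prove the two lemmas that concern the connectivity of the example. In Section~\ref{sec:forcing}, we show that a good partition of the example yields an equilibrium of the underlying digraph. The digraph itself is constructed in Section~\ref{sec:tournaments}.

\section{Proof overview}\label{sec:overview}

Let $G$ be the complement of a graph $H$. For vertex sets $X\subseteq S$, the graph $G[S]-X$ is disconnected if and only if $S\setminus X$ is a biclique of $H$. Hence, for $k\ge1$,
\begin{equation}\label{eq:complement}
G[S]\text{ is $k$-connected}\quad\Longleftrightarrow\quad |S|>k\ \text{ and }\ \bi(H[S])\le|S|-k.
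\end{equation}
With this in mind, we call a partition $V(H)=S\cup T$ a \emph{$(p,q)$-splitting} of $H$ if $\bi(H[S])\le p$ and $\bi(H[T])\le q$.

The construction depends on an integer $r\ge9$ and an odd integer $h\ge3$. Throughout, we write
\begin{equation}\label{eq:parameters}
a=5rh,\qquad d=\frac{h-1}{2},\qquad m=a+d,\qquad b=rm.
\end{equation}

\begin{definition}\label{def:J}
Let $F$ be a $d$-regular digraph on $[a]$. An \emph{arm} is a graph whose vertex set is the disjoint union of
\[
U=\{u_1,\dots,u_a\},\qquad U'=\{u'_1,\dots,u'_a\},\qquad U''=\{u''_1,\dots,u''_a\},
\]
and three further sets $Z$, $K$ and $L$ with
\[
|Z|=d,\qquad |K|=b-3m,\qquad |L|=3m-a.
\]
Its edges are the following:
\begin{enumerate}[(E1)]
\item all edges between $U\cup Z$ and $U'$, except for $u_iu'_i$ with $i\in[a]$;
\item all edges between $U'\cup L$ and $U''\cup K$, except for $u'_iu''_i$ with $i\in[a]$;
\item the edge $u_iu''_j$ for each arc $i\to j$ of $F$.
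\end{enumerate}
The \emph{root} of the arm is the independent set $C=U\cup Z$, which has $m$ vertices. The graph $J=J(F)$ consists of $r$ disjoint arms, together with all edges between the roots of different arms. We write $Q$ for the union of the roots, so that $|Q|=b$.
\end{definition}

The set $Q$ is a biclique of $J$, and our first lemma says that there is no larger one.

\begin{lemma}\label{lem:bicliques}
The graph $J$ has at most $(r+2)b$ vertices, and $\bi(J)=b$.
\end{lemma}

The notion of equilibrium that we need is as follows.

\begin{definition}
A set $X$ of vertices of a digraph is \emph{$\lambda$-stable} if
\[
\deg^+_X(i)\le\deg^+_X(j)+\lambda\qquad\text{for all }i\in X\text{ and }j\notin X.
\]
\end{definition}

The next lemma extracts a stable set of $F$ from any sufficiently efficient splitting of $J$.

\begin{lemma}\label{lem:forcing}
Let $p$, $q$ and $\ell$ be integers with
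\[
0\le\ell<h/2,\qquad p+q=b+\ell,\qquad 4.2m+\ell\le p\le4.8m.
\]
If $J(F)$ has a $(p,q)$-splitting, then $F$ has a $3\ell$-stable set $X$ with $h/2\le|X|\le a-h/2$.
\end{lemma}

On the other hand, $F$ can be chosen to have no such set.

\begin{lemma}\label{lem:digraph}
For each $r\ge9$, there is a $c_r>0$ such that the following holds for all sufficiently large $h\equiv3\pmod 6$. There is a $d$-regular digraph on $[a]$ that has no $c_r\sqrt h$-stable set $X$ with $h/2\le|X|\le a-h/2$.
\end{lemma}

The last lemma, due to Thomassen~\cite{T83}, allows us to pass from disjoint subgraphs to partitions.

\begin{lemma}\label{lem:extension}
If an $(s+t-1)$-connected graph $G$ contains an $s$-connected subgraph and a $t$-connected subgraph that are vertex-disjoint, then there is a partition $V(G)=S\cup T$ such that $G[S]$ is $s$-connected and $G[T]$ is $t$-connected.
\end{lemma}

To prove the theorem, we add many cliques to $J$. Their purpose is to force $p$ into the range covered by Lemma~\ref{lem:forcing}.

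\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\beta=s/(s+t)$, so that $1/(\rho+1)\le\beta\le1/2$, and let $r=\lceil 4.25/\beta\rceil$. Then
\begin{equation}\label{eq:rbeta}
4.25\le r\beta\le4.75,
\end{equation}
and $r\ge9$ takes one of finitely many values that depend only on $\rho$. Let $h$ be the largest integer with $h\equiv3\pmod6$ and $h\le(s+t)/(2400r^4)$, and define $a,d,m,b$ by~\eqref{eq:parameters}. Since $m\le6rh$, we have
\[
b\le\frac{s+t}{400r^2}.
\]
Take $F$ from Lemma~\ref{lem:digraph}, and put $\ell=\lfloor c_r\sqrt h/3\rfloor$. There is a $c=c(\rho)>0$ such that, for all large $s$, we have $c\sqrt s\le\ell<h/2$ and $\ell\le m/100$.

Let $n=s+t+\ell+b$. Let $H$ be the $n$-vertex graph that is the disjoint union of $J(F)$, some number $N$ of cliques of order $b$, and fewer than $b$ isolated vertices. By Lemma~\ref{lem:bicliques}, the number $w=n-Nb$ of vertices outside these cliques is at most $(r+3)b$. Consequently,
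\[
N\ge400r^2-(r+3)\ge399r^2.
\]
Every biclique lies in a single component, so $\bi(H)=b$. By~\eqref{eq:complement}, the complement $G$ of $H$ is $(s+t+\ell)$-connected.

Suppose that $G$ has vertex-disjoint $s$-connected and $t$-connected subgraphs. Let $S\cup T$ be the partition given by Lemma~\ref{lem:extension}, and put $p=|S|-s$ and $q=|T|-t$. Then $p+q=b+\ell$, and~\eqref{eq:complement} shows that $p,q\ge1$ and that $S\cup T$ is a $(p,q)$-splitting of $H$.

Any two or more vertices of a clique form a biclique. Each of the $N$ cliques therefore has at most $p$ vertices in $S$ and at most $q$ in $T$, and so has between $p-\ell$ and $p$ vertices in $S$. It follows that
\[
\bigl||S|-Np\bigr|\le N\ell+w.
\]
We also have $|S|=p+s=p+\beta(Nb+w-b-\ell)$, where $p\le b+\ell\le2b$, so
\[
\bigl||S|-N\beta b\bigr|\le w+4b.
\]
Comparing these two estimates and using $b=rm$ and $r\ge9$, we obtain
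\[
|p-r\beta m|\le\ell+\frac{2w+4b}{N}\le\ell+\frac{(2r+10)rm}{399r^2}\le\frac{m}{50}.
\]
By~\eqref{eq:rbeta}, this gives $4.23m\le p\le4.77m$, and hence $4.2m+\ell\le p\le4.8m$.

The restriction of $S\cup T$ to $J(F)$ is a $(p,q)$-splitting of $J(F)$. By Lemma~\ref{lem:forcing}, the digraph $F$ has a $3\ell$-stable set $X$ with $h/2\le|X|\le a-h/2$. Since $3\ell\le c_r\sqrt h$, this contradicts the choice of $F$.
\end{proof}

\subsection{Overview of the proofs of the key lemmas}
Lemma~\ref{lem:bicliques} is a short case analysis. The point of the set $Z$ is visible there: leaving $Z$ out of a biclique makes room for the $d$ edges of type (E3) at a vertex of $U$.

For Lemma~\ref{lem:forcing}, we first show that $|Q\cap S|$ is far from a multiple of $m$, so that some root meets both parts substantially. In that arm, the edges of types (E1) and (E2) force $U''$ to be partitioned in almost the same way as $U$. Every vertex of $U$ has degree exactly $b-1$, and comparing the stars centred at vertices of $U$ in different parts gives stability.

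The digraph in Lemma~\ref{lem:digraph} is a disjoint union of regular tournaments. In any regular tournament, the average of $\deg_X^+$ over $X$ is almost the same as its average over the complement of $X$. Stability thus forces $\deg_X^+$ to be almost constant. In a random regular tournament, a union bound shows that this function has fluctuations of order $\sqrt h$ for every set $X$ that is neither very small nor very large.

\section{Connectivity of the construction}\label{sec:connectivity}

We start by determining the largest biclique of $J$.

\begin{proof}[Proof of Lemma~\ref{lem:bicliques}]
Each arm has $b+m+a$ vertices, so $J$ has $r(b+m+a)\le(r+2)b$ vertices. As $Q$ is a biclique with $b$ vertices, it suffices to show that $|A|+|B|\le b$ for every biclique with sides $A$ and $B$ that is not contained in $Q$.

Fix an arm in which the biclique meets the set $R=U'\cup U''\cup K\cup L$ of non-root vertices, and let $C=U\cup Z$ be the root of this arm. There are three cases.

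\emph{Case 1: the biclique has a vertex $y$ outside the arm.} Let $x$ be a vertex of the biclique in $R$. All neighbours of $x$ lie in the arm, so $x$ and $y$ are on the same side, say $B$. Their common neighbours lie in $C$, so $A\subseteq C$, and therefore
\[
B\subseteq(Q\setminus C)\cup U'\cup U''.
\]
If $u_i\in A$, then $u_i'\notin B$. Thus $|A\cap U|+|B\cap U'|\le a$, and
\[
|A|+|B|\le(b-m)+a+|A\cap Z|+|B\cap U''|.
\]
If $A$ meets $Z$, then $B\cap U''$ is empty and $|A\cap Z|\le d$. Otherwise $A$ contains a vertex of $U$, which has only $d$ neighbours in $U''$. In either event, $|A|+|B|\le b-m+a+d=b$.

\emph{Case 2: the biclique lies in the arm and meets $C$.} Say that $A$ meets $C$. A vertex of $C$ has at most $a+d=m$ neighbours in the arm, all of them in $U'\cup U''$. Hence $B\subseteq U'\cup U''$ and $|B|\le m$. A vertex of $U'$ has degree
\[
(m-1)+(a-1)+(b-3m)\le b-m,
\]
and a vertex of $U''$ has degree
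\[
d+(a-1)+(3m-a)\le4m\le b-m.
\]
Thus $|A|\le b-m$, and $|A|+|B|\le b$.

\emph{Case 3: the biclique lies in $R$.} The graph $J[R]$ is bipartite with classes $U'\cup L$ and $U''\cup K$, so $A$ lies in one class and $B$ in the other. The biclique therefore omits at least one of $u_i'$ and $u_i''$ for every $i\in[a]$. As $|R|=b+a$, we again have $|A|+|B|\le b$.
\end{proof}

For completeness, we also give the proof of Thomassen's extension lemma.

\begin{proof}[Proof of Lemma~\ref{lem:extension}]
Choose disjoint sets $S$ and $T$ such that $G[S]$ is $s$-connected, $G[T]$ is $t$-connected, and $S\cup T$ is as large as possible. Suppose that $R=V(G)\setminus(S\cup T)$ is nonempty.

By maximality, $G[S\cup R]$ is not $s$-connected, so it is disconnected by the deletion of a set $X$ with $|X|<s$. The set $S\setminus X$ is nonempty and induces a connected graph, so $G[S\cup R]-X$ has a component with vertex set $P\subseteq R$. In the same way, $G[T\cup P]$ is not $t$-connected, so there is a set $Y\subseteq T\cup P$ with $|Y|<t$ such that $G[T\cup P]-Y$ has a component with vertex set $P'\subseteq P$.

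Every neighbour of $P'$ outside $P'$ lies in $X\cup Y$. Hence $X\cup Y$ separates $P'$ from $S\setminus X$ in $G$. This is impossible, since $|X\cup Y|\le s+t-2$.
\end{proof}

\section{Forcing a stable set}\label{sec:forcing}

The following lemma is the mechanism that copies a partition from one set to another. Given a partition $S\cup T$, we call a set of vertices \emph{mixed} if it meets both $S$ and $T$.

\begin{lemma}\label{lem:copy}
Let $S\cup T$ be a $(p,q)$-splitting of a graph, where $p+q=b+\ell$. Let $A$ and $B$ be the sides of a biclique with $b$ vertices. Suppose that $x_1,\dots,x_a\in A$ and $y_1,\dots,y_a\notin A\cup B$ are distinct vertices, and that each $y_i$ is adjacent to every vertex of $A\setminus\{x_i\}$. If $A$ and $B$ are both mixed, then $x_i$ and $y_i$ lie in different parts for at most $\ell$ values of $i$.
\end{lemma}

\begin{proof}
Let
\[
Y_S=\{y_i: y_i\in S,\ x_i\in T\}\qquad\text{and}\qquad Y_T=\{y_i: y_i\in T,\ x_i\in S\}.
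\]
The sets $A\cap S$ and $(B\cap S)\cup Y_S$ are nonempty and complete to each other, so they form a biclique inside $S$. This and the symmetric statement for $T$ give
\[
|(A\cup B)\cap S|+|Y_S|\le p\qquad\text{and}\qquad|(A\cup B)\cap T|+|Y_T|\le q.
\]
Adding these inequalities, we obtain $b+|Y_S|+|Y_T|\le b+\ell$.
\end{proof}

We now apply this lemma twice within one arm.

\begin{proof}[Proof of Lemma~\ref{lem:forcing}]
Let $S\cup T$ be a $(p,q)$-splitting of $J$. Since $b\ge9m$, the hypotheses imply that
\begin{equation}\label{eq:pq}
m<p<b-3m\qquad\text{and}\qquad m<q<b-3m.
\end{equation}

\emph{Step 1: choosing an arm.} If $S$ meets at least two roots, then $Q\cap S$ is a biclique, and otherwise $|Q\cap S|\le m$. In both cases $|Q\cap S|\le p$, and similarly $|Q\cap T|\le q$. As $|Q|=b$, it follows that
\begin{equation}\label{eq:Q}
4.2m\le p-\ell\le|Q\cap S|\le p\le4.8m.
\end{equation}
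Suppose that in every arm, one of $U\cap S$ and $U\cap T$ has fewer than $h/2$ vertices. Since $|Z|<h/2$, the number of vertices of $S$ in each root then differs from $0$ or from $m$ by less than $h$. So $|Q\cap S|$ differs from a multiple of $m$ by less than $rh=a/5<m/5$, contrary to~\eqref{eq:Q}.

We may therefore fix an arm for which the set
\[
X=\{i\in[a]:u_i\in S\}
\]
satisfies $h/2\le|X|\le a-h/2$. All notation below refers to this arm, and we put
\[
X'=\{i\in[a]:u_i'\in S\}\qquad\text{and}\qquad X''=\{i\in[a]:u_i''\in S\}.
\]

\emph{Step 2: copying $U$ to $U'$.} The root $C$ is mixed. So is $Q\setminus C$, because~\eqref{eq:Q} shows that both $S$ and $T$ have more than $m$ vertices in $Q$. By (E1), we may apply Lemma~\ref{lem:copy} with $A=C$, $B=Q\setminus C$, $x_i=u_i$ and $y_i=u_i'$. We obtain
\[
|X\triangle X'|\le\ell.
\]
As $\ell<h/2$, it follows that $U'$ is mixed.

\emph{Step 3: copying $U'$ to $U''$.} The set $K$ is mixed as well. Indeed, if $K$ lay in one part, then together with a vertex of $U'$ from that part it would form a biclique with more than $b-3m$ vertices, contrary to~\eqref{eq:pq}. The sets $U'\cup L$ and $K$ are complete to each other, and have $3m$ and $b-3m$ vertices respectively. By (E2), we may apply Lemma~\ref{lem:copy} with $A=U'\cup L$, $B=K$, $x_i=u_i'$ and $y_i=u_i''$. This gives $|X'\triangle X''|\le\ell$, and hence
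\begin{equation}\label{eq:copy}
|X\triangle X''|\le2\ell.
\end{equation}

\emph{Step 4: comparing two stars.} Let $M=(Q\setminus C)\cup U'$, so that $|M|=b-m+a=b-d$. The neighbours of $u_i$ are the vertices of $M\setminus\{u_i'\}$ and the $d$ vertices $u_k''$ for which $i\to k$ is an arc of $F$.

Take any $i\in X$ and $j\in[a]\setminus X$. Since $Q\setminus C$ is mixed, $u_i$ has a neighbour in $S$, so $u_i$ and its neighbours in $S$ form a biclique inside $S$. This biclique contains $u_i$ and all but at most one vertex of $M\cap S$, and it has $\deg^+_{X''}(i)$ vertices in $U''$. Therefore
\[
|M\cap S|+\deg^+_{X''}(i)\le p.
\]
The same argument for $u_j$ and its neighbours in $T$ gives
\[
|M\cap T|+d-\deg^+_{X''}(j)\le q.
\]
Adding these inequalities and using $|M|+d=b$, we find that
\[
\deg^+_{X''}(i)-\deg^+_{X''}(j)\le\ell.
\]
The left-hand side changes by at most one when a single element is added to or removed from $X''$. By~\eqref{eq:copy}, we conclude that $\deg^+_X(i)-\deg^+_X(j)\le3\ell$. Thus $X$ is $3\ell$-stable.
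\end{proof}

\section{Stable sets in random tournaments}\label{sec:tournaments}

It remains to prove Lemma~\ref{lem:digraph}. We deduce it from the following statement about a single tournament.

\begin{proposition}\label{prop:tournament}
For every $\gamma\in(0,1/2)$, there is a $c>0$ such that the following holds for all sufficiently large $h\equiv3\pmod6$. There is a regular tournament on $[h]$ that has no $c\sqrt h$-stable set $X$ with $\gamma h\le|X|\le(1-\gamma)h$.
\end{proposition}

In particular, such a tournament has no bisection in which every vertex has at least as many out-neighbours across as in its own part. Reversing all its arcs gives a tournament with no friendly bisection, even if errors of order $\sqrt h$ are allowed. This should be contrasted with the results of~\cite{FKNSS,MSS} for random graphs.

\subsection{Stability implies small discrepancy}
For a regular tournament on $[h]$ and a set $X\subseteq[h]$, write
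\[
\delta_X(u)=\deg_X^+(u)-\frac{|X|}{2}.
\]

\begin{lemma}\label{lem:average}
Let $\lambda\ge0$. If $X$ is a nonempty proper subset of $[h]$ that is $\lambda$-stable in a regular tournament on $[h]$, then
\[
\sum_{u\in[h]}|\delta_X(u)|\le(2\lambda+1)h.
\]
\end{lemma}

\begin{proof}
There are $\binom{|X|}{2}$ arcs inside $X$. By regularity, $|X|(h-1)/2$ arcs end in $X$, so exactly $|X|(h-|X|)/2$ arcs enter $X$ from outside. Hence the average of $\delta_X$ is $-1/2$ on $X$ and $0$ on $[h]\setminus X$.

Stability says that $\delta_X(u)\le\delta_X(v)+\lambda$ whenever $u\in X$ and $v\notin X$. Averaging over $v$ shows that $\delta_X\le\lambda$ on $X$, and averaging over $u$ shows that $\delta_X\ge-\lambda-1/2$ outside $X$. It follows that
\[
|\delta_X|\le2\lambda-\delta_X\ \text{ on }X,\qquad\text{and}\qquad|\delta_X|\le2\lambda+1+\delta_X\ \text{ on }[h]\setminus X.
\]
Summing these bounds and using the two averages proves the lemma.
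\end{proof}

\subsection{A random regular tournament}
A \emph{Steiner triple system} on $[h]$ is a family of $3$-element subsets of $[h]$ such that each pair of elements lies in exactly one of them. By Kirkman's theorem~\cite{K47}, one exists whenever $h\equiv3\pmod6$. Fix such a system, and give each triple one of its two cyclic orientations, independently and uniformly at random. The result is a regular tournament, since every vertex receives one incoming and one outgoing arc from each of the $(h-1)/2$ triples that contain it.

\begin{lemma}\label{lem:anticoncentration}
For every $\gamma\in(0,1/2)$, there is a $c'>0$ such that the following holds for all sufficiently large $h\equiv3\pmod 6$. With probability at least $1-2^{-h}$, every set $X\subseteq[h]$ with $\gamma h\le|X|\le(1-\gamma)h$ satisfies
\[
\sum_{u\in[h]}|\delta_X(u)|\ge c'h^{3/2}.
\]
\end{lemma}

\begin{proof}
Define $\eta>0$ by $9\eta/\sqrt\gamma=2^{-24/\gamma}$, and let $c'=\gamma\eta/8$. Fix a set $X$ as in the statement, and call a triple of the system \emph{split} if it meets both $X$ and its complement. Each split triple contains exactly two pairs with one element in $X$ and the other outside $X$. The number of split triples is therefore
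\[
\frac{|X|(h-|X|)}{2}\ge\frac{\gamma h^2}{4}.
\]

A triple $\{u,v,w\}$ contributes to $\deg^+_X(u)$ a uniformly random element of $\{0,1\}$ if exactly one of $v$ and $w$ lies in $X$. In this case, we say that $u$ is \emph{sensitive} to the triple. Otherwise, the contribution does not depend on the orientation. Each split triple has exactly two sensitive vertices, and the other triples have none.

Assign each split triple to the smaller of its two sensitive vertices. Let $n_u$ be the number of triples assigned to $u$, and let
\[
W=\{u\in[h]:n_u\ge\gamma h/8\}.
\]
The vertices outside $W$ account for at most $\gamma h^2/8$ split triples, and $n_u\le h/2$ for every $u$. Hence $|W|\ge\gamma h/4$.

Now reveal the orientations of the triples assigned to $1,2,\dots,h$, in that order. After step $u$, the value of $\delta_X(u)$ is determined, since every triple to which $u$ is sensitive is assigned to $u$ or to a smaller vertex. Conditional on the earlier steps, $\delta_X(u)$ is a constant plus a binomial random variable with parameters $n_u$ and $1/2$. Such a variable takes any given value with probability at most $n_u^{-1/2}$.

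Call $u$ \emph{balanced} if $|\delta_X(u)|\le\eta\sqrt h$. For $u\in W$ and large $h$, the conditional probability that $u$ is balanced is at most
\[
\frac{2\eta\sqrt h+1}{\sqrt{\gamma h/8}}\le\frac{9\eta}{\sqrt\gamma}=2^{-24/\gamma}.
\]
So any given set of at least $\gamma h/8$ vertices of $W$ consists entirely of balanced vertices with probability at most $2^{-3h}$.

If $\sum_u|\delta_X(u)|<c'h^{3/2}$, then fewer than $\gamma h/8$ vertices fail to be balanced, and so $W$ contains at least $\gamma h/8$ balanced vertices. By a union bound over the subsets of $W$, this has probability at most $2^{-2h}$. A further union bound over $X$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tournament}]
Take a regular tournament that satisfies the conclusion of Lemma~\ref{lem:anticoncentration}. By Lemma~\ref{lem:average}, if a set $X$ with $\gamma h\le|X|\le(1-\gamma)h$ is $\lambda$-stable for some $\lambda\ge0$, then $2\lambda+1\ge c'\sqrt h$. We may thus take $c=c'/3$.
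\end{proof}

\subsection{Taking disjoint copies}
A single tournament is too dense for our purposes, since Step~1 in Section~\ref{sec:forcing} needs $d$ to be small compared with $a$. Disjoint copies of it are sparse enough.

\begin{proof}[Proof of Lemma~\ref{lem:digraph}]
Let $\gamma=1/(10r)$, and let $c_r$ be the constant that Proposition~\ref{prop:tournament} gives for this $\gamma$. Let $F$ be the disjoint union of $5r$ copies of the tournament from that proposition. This is a $d$-regular digraph on $a=5rh$ vertices.

Consider a set $X$ with $h/2\le|X|\le a-h/2$, that is, with density between $\gamma$ and $1-\gamma$ in $[a]$. If $X$ has density between $\gamma$ and $1-\gamma$ in one of the tournaments, then Proposition~\ref{prop:tournament} shows that $X$ is not $c_r\sqrt h$-stable.

Otherwise, by averaging, $X$ has density greater than $1-\gamma$ in one tournament and less than $\gamma$ in another. Choose $i\in X$ in the first and $j\notin X$ in the second. Then
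\[
\deg_X^+(i)-\deg_X^+(j)\ge(d-\gamma h)-\gamma h\ge h/4>c_r\sqrt h
\]
for large $h$, so again $X$ is not $c_r\sqrt h$-stable.
\end{proof}

\end{document}
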